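\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\title{The viscous anelastic equations: well-posedness for every physical vacuum exponent, and large data regularity near the vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the viscous anelastic equations in a periodic slab are well-posed for every bounded, almost everywhere positive background density. The initial data have finite energy in two dimensions and critical regularity in three. Solutions are global in two dimensions, and in three dimensions if a critical norm is small. For a physical vacuum $\rho\simeq z^\alpha$ with any $\alpha>0$, the solutions are classical up to the vacuum boundary, with the optimal H\"older exponent $2+\alpha$ when $\alpha$ is not an integer. For $\alpha\geq1$ and three-dimensional data of any size, no singularity can form at or near the vacuum. Finally, a discretely self-similar Navier--Stokes singularity, if one exists, produces blow-up at any prescribed interior point.
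\end{abstract}
{\par\noindent{\bf Keywords:} anelastic approximation; physical vacuum; well-posedness; boundary regularity; suitable weak solutions}

\section{Introduction}

The viscous anelastic equations
\begin{equation}\label{eq:main}
\begin{cases}
\rho(\dt u+u\cdot\nabla u)+\rho\nabla p=\Delta u & \text{in }\Omega,\\
\dv(\rho u)=0 & \text{in }\Omega,
\end{cases}
\end{equation}
govern the velocity $u$ and the pressure $p$ of a slow flow over a prescribed, time-independent density $\rho$. The approximation goes back to Ogura and Phillips \cite{OP}. It was justified as a joint low Mach and low Froude number limit in \cite{Masmoudi,FMNS}. For the pressure law $\rho^\gamma$, $\gamma>1$, hydrostatic balance gives $\rho\simeq z^\alpha$ with $\alpha=1/(\gamma-1)$, where $z$ is the distance to the top of the atmosphere. This degeneracy is called the physical vacuum, and every exponent $\alpha>0$ occurs.

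We work in $\Omega=2\mathbb T^{n-1}\times(0,1)=\{\vec x=(x,z)\}$, $n\in\{2,3\}$, and split $u=(v,w)$ into its horizontal and vertical parts. The boundary and initial conditions are
\begin{equation}\label{eq:bc}
\dz v|_{z=0,1}=0,\qquad w|_{z=0,1}=0,\qquad u|_{t=0}=u_{in}.
\end{equation}
Two classes of densities are considered, the second being contained in the first:
\begin{align}
&\text{general case: }\rho\in L^\infty(\Omega),\ \rho>0\text{ a.e.};\label{rho:gen}\\
&\text{physical vacuum case: }\rho=z^\alpha a(z),\ \alpha>0,\ a\in C^\infty([0,1]),\ a>0.\label{rho:pv}
\end{align}

The closest earlier work is that of Liu and Titi \cite{LT}; see also \cite{Liu}. They treat smooth non-degenerate densities, and $\rho=z^\alpha(2-z)^\alpha$ with $\alpha>3/2$. The latter range is $\gamma<5/3$, which excludes the monatomic gas. For compatible $H^2$ data supported away from the boundary, they construct unique strong solutions. These are global if $n=2$, or if $n=3$ and $\rho^{1/2}u_{in}$, $\nabla u_{in}$ and $\rho^{1/2}\dt u(0)$ are small in $L^2$. At the vacuum, their estimates control only $\rho\,\partial_{zz}u$ and $\rho^2\nabla p$ in $L^2$. We know of no later improvement of this theorem. The strong solutions in \cite{OW} have no vacuum, while \cite{FZ,CFLZ} and the work on viscous lakes \cite{AL} concern viscosities proportional to the density or depth.

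To state our results, let $(f,g)=\int_\Omega\rho f\cdot g\,d\vec x$ and
\begin{gather*}
X=\{u\in H^1(\Omega)^n:\ w|_{z=0,1}=0\},\\
V=\{u\in X:\ (u,\nabla q)=0\text{ for all }q\in H^1(\Omega)\}.
\end{gather*}
Let $H$ be the closure of $V$ in $L^2(\rho\,d\vec x)$. Let $A\geq0$ be the self-adjoint operator in $H$ defined by the form $\int\nabla u:\nabla\phi$ on $V$, and let $V^s$, $s\in\mathbb R$, be the Hilbert scale with norms $\norm{(1+A)^{s/2}u}{H}$. Thus $V^0=H$ and $V^1=V$, and $V^{1/2}$ is the analogue of the critical space $H^{1/2}$. Weak solutions are defined in section \ref{sec:prelim}. Our first theorem is local in time.

\begin{thm}\label{thm:local}
Let $\rho$ satisfy \eqref{rho:gen} and let $u_{in}\in V^{1/2}$. There are $T^*\in(0,\infty]$ and a weak solution $u\in C^\infty((0,T^*);V)$ of \eqref{eq:main}--\eqref{eq:bc} such that, for all $T<T^*$,
\[
u\in C([0,T];V^{1/2})\cap L^2(0,T;V^{3/2})\subset L^4(0,T;V).
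\]
It is unique in $L^4(0,T;V)$ and depends continuously on $u_{in}$. If $T^*<\infty$, then $\norm{u}{L^4(0,T^*;V)}=\infty$.

If $\rho$ satisfies \eqref{rho:pv}, with any $\alpha>0$, there is a pressure $p$ such that the following hold.
\begin{enumerate}
\item For every non-integer $r\in(0,\alpha]$ and all $0<t_1<t_2<T^*$,
\[
u\in C^{2+r}(\overline\Omega\times[t_1,t_2]),\qquad \rho\nabla p\in C^{r}(\overline\Omega\times[t_1,t_2]).
\]
The equations and the boundary conditions hold pointwise. If $\alpha\notin\mathbb N$, the exponent $2+\alpha$ cannot be increased.
\item If $u_{in}\in V$, then $u\in C([0,T];H^1)\cap L^2(0,T;H^2)$ and $\rho^{1/2}u_t,\,\rho\nabla p\in L^2(0,T;L^2)$.
\item If $u_{in}\in V^2$, then
\[
u\in L^\infty(0,T;H^2),\quad u_t\in L^2(0,T;H^1),\quad \rho^{1/2}u_t,\ \rho\nabla p\in L^\infty(0,T;L^2).
\]
\end{enumerate}
\end{thm}

The second theorem gives global solutions.

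\begin{thm}\label{thm:global}
Let $\rho$ satisfy \eqref{rho:gen}.
\begin{enumerate}
\item If $n=2$, every $u_{in}\in H$ gives rise to exactly one weak solution on $(0,\infty)$. It belongs to $C([0,\infty);H)$, and after any positive time it is the solution of Theorem \ref{thm:local}, with $T^*=\infty$.
\item If $n=3$, there is $\mu=\mu(\rho)>0$ such that $T^*=\infty$ whenever $\norm{A^{1/4}u_{in}}{H}\leq\mu$. This holds in particular if
$\norm{\rho^{1/2}u_{in}}{L^2}\norm{\nabla u_{in}}{L^2}\leq\mu^2$.
\end{enumerate}
In both cases $u(t)$ converges exponentially in $H$ to a constant vector.
\end{thm}

\begin{remark}
An element of $V\cap H^2$ supported away from the boundary lies in $V^2$. Hence Theorems \ref{thm:local} and \ref{thm:global} contain the physical vacuum results of \cite{LT}. They remove the restriction on $\alpha$, the support and compatibility conditions, and the weight on $\partial_{zz}u$. Under \eqref{rho:pv}, $H$ consists of all finite-energy fields orthogonal to gradients (section \ref{sec:pv}). For a discontinuous $\rho$ the space $V$ can be small, and the equations are understood in their pressure-free weak form.
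\end{remark}

It remains to consider large data when $n=3$. Here the vacuum turns out to be helpful. For $\rho=z^\alpha$ in a half-space, \eqref{eq:main} is invariant under $u\mapsto\ell^{1+\alpha}u(\ell\vec x,\ell^{2+\alpha}t)$, and this multiplies the energy by $\ell^{\alpha-1}$. So at the vacuum boundary the energy is subcritical for $\alpha>1$ and critical for $\alpha=1$, although it is supercritical at every interior point. The next theorem exploits this in the range $\alpha\geq1$, that is, $1<\gamma\leq2$. Suitable weak solutions are defined in section \ref{sec:layer}.

\begin{thm}\label{thm:layer}
Let $n=3$ and let $\rho$ satisfy \eqref{rho:pv} with $\alpha\geq1$. Let $u$ be a suitable weak solution on $(0,T)$, $T\leq\infty$, with
\[
E:=\operatorname*{ess\,sup}_{0<t<T}\norm{\rho^{1/2}u(t)}{L^2}^2+\int_0^T\norm{\nabla u}{L^2}^2\,dt<\infty .
\]
For every $\tau\in(0,T)$ there is $\delta>0$ such that
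\[
u\in L^\infty\bigl(2\mathbb T^2\times(0,\delta)\times(\tau,T)\bigr).
\]
If $\alpha>1$, one can take $\delta=c\min\{1,\tau^{1/(2+\alpha)},E^{-1/(\alpha-1)}\}$ with $c=c(\rho)>0$.

Every $u_{in}\in H$ gives rise to such a solution with $T=\infty$. The solution of Theorem \ref{thm:local} is such a solution with $T=T^*$. If $T^*<\infty$, it becomes unbounded as $t\to T^*$, but only at a positive distance from the vacuum.
\end{thm}

One would like to drop the smallness in Theorem \ref{thm:global} altogether. For $\rho\equiv1$ this is the regularity problem for the unforced Navier--Stokes equations. We do not settle it unconditionally, but we show that the answer is negative for all densities \eqref{rho:pv} under the following hypothesis.

\medskip\noindent{\bf (DSS)} There are $\lambda>1$ and a smooth solution $(\bar u,\bar p)$, $\bar u\not\equiv0$, of the Navier--Stokes equations on $\mathbb R^3\times(-\infty,0)$ such that $\bar u(\vec x,t)=\lambda\bar u(\lambda\vec x,\lambda^2t)$ and, with $d=|\vec x|+\sqrt{-t}$,
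\[
|\nabla^k\bar u|\leq Cd^{-1-k}\quad(k\leq2),\qquad|\nabla^k\bar p|\leq Cd^{-2-k}\quad(k\leq1).
\]

\begin{thm}\label{thm:blowup}
Assume {\rm(DSS)}. Let $n=3$, let $\rho$ satisfy \eqref{rho:pv}, and let $\vec x_0\in\Omega$. There is $u_{in}\in V^2\cap C^2(\overline\Omega)$ for which $T^*<\infty$ and $u$ is unbounded in every neighborhood of $(\vec x_0,T^*)$.
\end{thm}

Lei and Ren \cite[section 1.3]{LR} report that Alp\"oge and Buckmaster have announced unforced blow-up through a backward discretely self-similar profile. We have not been able to check that work against (DSS), so Theorem \ref{thm:blowup} is only an implication. The other three theorems are unconditional. We leave open whether Theorem \ref{thm:layer} holds for $0<\alpha<1$.

Let us describe the arguments and their origins. Unlike \cite{LT}, we do not approximate the density. We run the Fujita--Kato scheme \cite{FK} in the scale $V^s$, where it needs no elliptic regularity, and obtain smoothing from the parameter trick \cite{Angenent}. In two dimensions, Wente's inequality \cite{Wente,CLMS} replaces Ladyzhenskaya's. At the vacuum, the key is an estimate for the Neumann problem of $\rho^{-1}\dv(\rho\nabla\cdot)$ with a whole range of weights, including no weight. Estimates of this type for degenerate scalar operators appear in \cite{BM,DP,MNS}; we give a short direct proof. For Theorem \ref{thm:layer}, this estimate gives a pressure bound that scales like the energy. The iteration of Caffarelli, Kohn and Nirenberg \cite{CKN} then applies at all small heights, and a pressure-free localization, similar to that of Kwon \cite{Kwon}, reaches the boundary. Theorem \ref{thm:blowup} is a gluing construction; compare \cite{ABC} for forward self-similar solutions.

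Section \ref{sec:prelim} contains notation and basic inequalities. Theorem \ref{thm:local} is proved in sections \ref{sec:general} and \ref{sec:pv}, and Theorem \ref{thm:global} in sections \ref{sec:2d} and \ref{sec:3d}. Sections \ref{sec:layer} and \ref{sec:blowup} treat large three-dimensional data.

\section{Preliminaries}\label{sec:prelim}

We write $\phi=(\phi_h,\phi_n)$ for the horizontal and vertical parts of a vector field, and $\nabla_h,\dv_h,\Delta_h$ for the horizontal operators. Unless indicated otherwise, constants depend only on $\rho$. By Poincar\'e's inequality, the norms of $V$ and $H^1$ are equivalent on $V$. By Rellich's theorem, $A$ has compact resolvent. Let $\PP$ be the orthogonal projection of $L^2(\rho\,d\vec x)$ onto $H$, and set
\[
b(u,y,\phi)=(u\cdot\nabla y,\phi),\qquad\langle B(u,y),\phi\rangle=b(u,y,\phi).
\]

\begin{lm}\label{lm:b}
Assume \eqref{rho:gen}. For $u,y,\phi\in V$ we have $b(u,y,\phi)=-b(u,\phi,y)$ and
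\begin{equation}\label{b:3}
\norm{B(u,y)}{V^{-1/2}}\lesssim\norm uV\norm yV,\qquad
\norm{B(u,y)}{V^{-1}}\lesssim\norm u{V^{1/2}}\norm yV .
\end{equation}
If $n=2$, then also
\begin{equation}\label{b:2}
\norm{B(u,y)}{V^{-1}}\lesssim\norm uH\norm yV .
\end{equation}
\end{lm}

\begin{proof}
Since $\rho u\in L^6$, the identity $(u,\nabla q)=0$ extends to $q=y\cdot\phi\in W^{1,3/2}$. This is the antisymmetry. Multiplication by $\rho^{1/2}$ maps $H$ to $L^2$ and $V$ to $L^6$, hence $V^{1/2}$ to $L^3$ by interpolation. H\"older's inequality now gives \eqref{b:3}.

Let $n=2$. Extend $\rho v,y,\phi$ evenly and $\rho w$ oddly in $z$ to $2\mathbb T^2$. The extension of $\rho u$ is divergence free, so it equals $m+\nabla^\perp\psi$ with $m$ constant and $|m|+\norm{\nabla\psi}{L^2}\lesssim\norm uH$. Wente's inequality \cite{Wente,CLMS} states that
\[
\Bigl|\int_{2\mathbb T^2}(\nabla^\perp\psi\cdot\nabla f)\,g\Bigr|\leq C\norm{\nabla\psi}{L^2}\norm{\nabla f}{L^2}\norm{\nabla g}{L^2}.
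\]
Applying it to the components of $y$ and $\phi$ gives \eqref{b:2}.
\end{proof}

\begin{definition}
A weak solution on $(0,T)$ is a field $u$ that belongs to $L^\infty(0,T';H)\cap L^2(0,T';V)$ for all $T'<T$ and satisfies
\begin{equation}\label{eq:abs}
u_t+Au+B(u,u)=0\ \text{ in }V^{-1},\qquad u(0)=u_{in}.
\end{equation}
\end{definition}

We use two standard facts about the equation $y_t+Ay=f$ on $(0,T)$, $T\leq1$, with constants independent of $T$. First, by eigenfunction expansion,
\begin{equation}\label{lin}
\norm y{L^\infty V^s}+\norm y{L^2V^{s+1}}+\norm{y_t}{L^2V^{s-1}}\lesssim\norm{y(0)}{V^s}+\norm f{L^2V^{s-1}},
\end{equation}
and $y\in C([0,T];V^s)$. This also holds for $T=\infty$ if $y(0)$ and $f$ are orthogonal to $\ker A$. Second, by de Simon's theorem on maximal regularity in Hilbert spaces \cite{dS}, if $y(0)=0$ and $1<m<\infty$, then
\begin{equation}\label{maxreg}
\norm y{L^mV}\leq C_m\norm f{L^mV^{-1}} .
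\end{equation}

\section{The general case}\label{sec:general}

In this section we prove the first part of Theorem \ref{thm:local}. Let
\[
\mathbb E_T=L^2(0,T;V^{3/2})\cap H^1(0,T;V^{-1/2}),\qquad \mathbb F_T=L^2(0,T;V^{-1/2}).
\]

\step{1} existence and uniqueness. We have $\norm yV^2\leq\norm y{V^{1/2}}\norm y{V^{3/2}}$. Thus \eqref{lin} and \eqref{b:3} show that the solution $\mathcal B(u,y)$ of $Y_t+AY=B(u,y)$, $Y(0)=0$, lies in $\mathbb E_T$, with
\begin{equation}\label{bil}
\norm{\mathcal B(u,y)}{L^4V}\lesssim\norm{B(u,y)}{\mathbb F_T}\lesssim\norm u{L^4V}\norm y{L^4V}.
\end{equation}
Also $\norm{e^{-tA}u_{in}}{L^4(0,T;V)}\to0$ as $T\to0$. So for small $T$, the equation $u=e^{-tA}u_{in}-\mathcal B(u,u)$ is solved by contraction in $L^4(0,T;V)$, and $u\in\mathbb E_T$. Applied on successive short intervals, \eqref{bil} gives uniqueness in $L^4V$. Let $T^*$ be the maximal time of existence. If $T^*$ and $\norm u{L^4(0,T^*;V)}$ were both finite, then $u\in\mathbb E_{T^*}\subset C([0,T^*];V^{1/2})$ could be continued, a contradiction.

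Testing \eqref{eq:abs} with $u$ gives
\begin{equation}\label{energy}
\norm{u(t)}H^2+2\int_0^t\norm{\nabla u}{L^2}^2\,ds=\norm{u_{in}}H^2 .
\end{equation}
The difference $y=u_1-u_2$ of two solutions obeys
\begin{equation}\label{diff}
\frac12\frac d{dt}\norm yH^2+\norm{\nabla y}{L^2}^2=-b(y,u_2,y)\lesssim\norm yH^{1/2}\norm yV^{3/2}\norm{u_2}V .
\end{equation}
By Gr\"onwall's inequality,
\begin{equation}\label{stab}
\norm y{L^\infty H}+\norm y{L^2V}\leq C\bigl(T,\norm{u_2}{L^4V}\bigr)\norm{y(0)}H .
\end{equation}

\step{2} smoothing and dependence on the data. Fix $T<T^*$. Let $\xi\in\mathbb R^{n-1}$ if $\rho=\rho(z)$, in which case $\xi\cdot\nabla_h$ maps $V$ to $H$. Otherwise let $\xi=0$. Consider the continuous polynomial map
\[
(\ell,\xi,U_0,U)\mapsto\bigl(U_t+\ell AU+\ell B(U,U)-\xi\cdot\nabla_hU,\ U(0)-U_0\bigr)\in\mathbb F_T\times V^{1/2},
\]
where $U\in\mathbb E_T$ and $U_0\in V^{1/2}$. It vanishes at $(1,0,u_{in},u)$. Its derivative in $U$ there is
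\[
y\mapsto(y_t+Ay+B(u,y)+B(y,u),\,y(0)).
\]
This is an isomorphism: apply \eqref{bil} on finitely many intervals on which $\norm u{L^4V}$ is small. The implicit function theorem gives a zero $U\in\mathbb E_T$ that depends smoothly on $(\ell,\xi,U_0)$. In particular, the solution depends continuously on the data.

For $U_0=u_{in}$, uniqueness shows that $U(x,z,t)=u(x+t\xi,z,\ell t)$. Differentiating in $\ell$ and $\xi$ at $(1,0)$ gives $t^{j+|k|}\dt^j\partial_x^ku\in\mathbb E_T$. Hence $u\in C^\infty((0,T^*);V)$, and if $\rho=\rho(z)$,
\begin{equation}\label{tangential}
\dt^j\partial_x^ku\in C((0,T^*);V)\qquad\text{for all }j,k .
\end{equation}

\section{The physical vacuum profile}\label{sec:pv}

From now on, except in sections \ref{sec:2d} and \ref{sec:3d}, $\rho$ satisfies \eqref{rho:pv}. Set
\[
\beta=\frac{\rho'}\rho=\frac\alpha z+\frac{a'}a,\qquad\cD\phi=\rho^{-1}\dv(\rho\phi)=\dv\phi+\beta\phi_n .
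\]
Hardy's inequality $\norm{Y/z}{L^2}\leq2\norm{Y'}{L^2}$ on $H_0^1(0,1)$ shows that $\cD:X\to L^2$ is bounded. Moreover $(\phi,\nabla q)=-\int\rho q\,\cD\phi$ for $\phi\in X$ and $q\in H^1$. So $V=\ker\cD$, and $\cD$ takes values in
\[
L^2_0:=\Bigl\{g\in L^2(\Omega):\int\rho g=0\Bigr\}.
\]

\begin{lm}\label{lm:neumann}
There is a linear map $L_0^2\ni g\mapsto q_g\in H^2(\Omega)$, commuting with horizontal translations, such that $\nabla q_g\in X$, $\cD\nabla q_g=g$ and
\[
\norm{\nabla q_g}{H^1}\lesssim\norm g{L^2},\qquad
\norm{\rho^\sigma\nabla^2q_g}{L^2}\leq C_\sigma\norm{\rho^\sigma g}{L^2}\quad(0\leq\sigma\leq1).
\]
\end{lm}

\begin{proof}
Expand in horizontal Fourier modes $e^{ik\cdot x}$. We may treat the real and imaginary parts of $g_k(z)$ separately. On $H_0^1(0,1)$ consider the bounded form
\[
\mathfrak a(Y,Z)=\int_0^1\bigl(Y'+(1-\sigma)\beta Y\bigr)\bigl(Z'+\sigma\beta Z\bigr)+|k|^2YZ\,dz .
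\]
Since $-\beta'$ is bounded below, an integration by parts gives
\begin{align*}
\mathfrak a(Y,Y)&=\int_0^1|Y'|^2+\Bigl(\sigma(1-\sigma)\beta^2-\frac{\beta'}2+|k|^2\Bigr)Y^2\,dz\\
&\geq\norm{Y'}{L^2}^2+(|k|^2-C)\norm Y{L^2}^2 .
\end{align*}
Thus $\mathfrak a$ is uniformly coercive for large $|k|$, and satisfies the Fredholm alternative for every $k$. With $y=\rho^{-\sigma}Y$, the problem
\begin{equation}\label{mode}
\mathfrak a(Y,Z)=\int_0^1\rho^\sigma g_k\,(Z'+\sigma\beta Z)\,dz\quad\text{for all }Z\in H_0^1
\end{equation}
is equivalent to $(y'+\beta y-g_k)'=|k|^2y$ in $(0,1)$. If $g_k=0$, then $\psi=\rho y$ is continuous on $[0,1]$, vanishes at both ends and solves $(\psi'/\rho)'=|k|^2\psi/\rho$. The maximum principle gives $\psi=0$. Hence \eqref{mode} is uniquely solvable for every $k$, and uniformly in $k$,
\[
\norm{Y'}{L^2}+\norm{\beta Y}{L^2}+|k|\norm Y{L^2}\leq C_\sigma\norm{\rho^\sigma g_k}{L^2}.
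\]
Multiplication by $\rho^\sigma$ preserves $H_0^1$, so by uniqueness $y$ does not depend on $\sigma$.

For $k\neq0$ put $q_k=|k|^{-2}(y'+\beta y-g_k)$. Then $q_k'=y$ and $q_k''+\beta q_k'-|k|^2q_k=g_k$. For $k=0$, the constant $y'+\beta y-g_0$ has zero integral against $\rho$, so it vanishes, and we put $q_0=\int_0^zy$. The estimates follow from Parseval's identity and
\[
\rho^\sigma q_k''=Y'-\sigma\beta Y,\qquad\rho^\sigma q_k'=Y,\qquad|k|^2\rho^\sigma q_k=Y'+(1-\sigma)\beta Y-\rho^\sigma g_k.\qedhere
\]
\end{proof}

For $\phi\in X$, the field $\phi-\nabla q_{\cD\phi}$ lies in $V$, and gradients are orthogonal to $H$. Therefore
\begin{equation}\label{proj}
\PP\phi=\phi-\nabla q_{\cD\phi}\in V,\qquad\norm{\phi-\PP\phi}{H^1}\lesssim\norm{\cD\phi}{L^2}\qquad(\phi\in X).
\end{equation}
Since $X$ is dense in $L^2(\rho\,d\vec x)$, it follows that $H$ is the full orthogonal complement of $\nabla H^1$.

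Next we prove an $H^2$ estimate without weights.

\begin{lm}\label{lm:stokes}
Let $f\in L^2$ and $u\in V$ satisfy $\int\nabla u:\nabla\phi=\int f\cdot\phi$ for all $\phi\in V$. Then $u\in H^2$, $\dz v|_{z=0,1}=0$, and there is a unique $p$ with $\rho p\in L^2_0$ and $-\Delta u+\rho\nabla p=f$. Moreover,
\[
\norm u{H^2}+\norm{\rho p}{L^2}+\norm{\rho\nabla p}{L^2}\lesssim\norm f{L^2}+\norm u{H^1}.
\]
In particular, $V^2\subset H^2$ continuously.
\end{lm}

\begin{proof}
Define $P=\rho p\in L_0^2$ by $\int Pg=\int\nabla u:\nabla^2q_g-\int f\cdot\nabla q_g$ for $g\in L_0^2$. Then $\norm P{L^2}\lesssim\norm{\nabla u}{L^2}+\norm f{L^2}$, and by \eqref{proj},
\begin{equation}\label{mixed}
\int\nabla u:\nabla\phi-\int f\cdot\phi=\int P\,\cD\phi\qquad\text{for all }\phi\in X .
\end{equation}
This gives the equation, which determines $p$ up to a constant.

Let $u_k,f_k,P_k$ be the projections onto the modes $\pm k$, $k\neq0$. Testing with $u_k\in V$ gives $|k|\norm{\nabla u_k}{L^2}\leq\norm{f_k}{L^2}$. If $g$ has only the modes $\pm k$, then $|k|\norm{\nabla q_g}{L^2}\lesssim\norm g{L^2}$. Hence $|k|\norm{P_k}{L^2}\lesssim\norm{f_k}{L^2}$, and so $\norm{\nabla_hP}{L^2}\lesssim\norm f{L^2}$. Taking $\phi=(\phi_h,0)$ in \eqref{mixed} shows that $v$ solves the Neumann problem for $-\Delta v=f_h-\nabla_hP\in L^2$. This gives the assertions about $v$.

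Integrating the constraint from $z=0$, we find
\begin{equation}\label{w}
\frac{w(z)}z=-\frac1{a(z)}\int_0^1s^\alpha\,(a\dv_hv)(sz)\,ds,\qquad\dz w=-\dv_hv-(z\beta)\,\frac wz .
\end{equation}
Here $z\beta$ is smooth on $[0,1]$. By Minkowski's inequality, $\norm{w/z}{H^1}\lesssim\norm v{H^2}$, and therefore $\norm w{H^2}\lesssim\norm v{H^2}$. Finally $\rho\nabla p=f+\Delta u\in L^2$. For the last assertion take $f=\rho Au$.
\end{proof}

\begin{lm}\label{lm:holder}
Let $r\in(0,\alpha]$ be a non-integer and $\mathcal Y$ a Banach space. If $G\in C^r([0,1];\mathcal Y)$, then $z^\alpha\int_z^1s^{-\alpha}G(s)\,ds\in C^r([0,1];\mathcal Y)$.
\end{lm}

\begin{proof}
For $G=z^j$ the expression is a combination of $z^\alpha$ and $z^{j+1}$, unless $j+1=\alpha$. In that case it is $-z^\alpha\log z$, and $r<\alpha$. All these functions are in $C^r$. After subtracting a Taylor polynomial, we may thus assume $|G^{(j)}|\lesssim z^{r-j}$ for $j\leq m:=\lfloor r\rfloor$. Then $I=\int_z^1s^{-\alpha}G\,ds$ satisfies $|I^{(j)}|\lesssim z^{r-\alpha-j}$ for $j\leq m+1$. Hence $|(z^\alpha I)^{(m+1)}|\lesssim z^{r-m-1}$, which gives the claim.
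\end{proof}

We can now finish the proof of Theorem \ref{thm:local}.

\step{1} classical regularity. Let $\mathcal C^s$ denote the functions that belong to $C^s([0,1];H^N(2\mathbb T^{n-1}\times(t_1,t_2)))$ for every $N$. This is an algebra, and it is stable under $\dt$ and $\nabla_h$. Put $F=u_t+u\cdot\nabla u$. By \eqref{tangential}, all $(x,t)$-derivatives of $u$ are bounded, and those of $F$ are in $L^2$. Apply Lemma \ref{lm:stokes} with $f=-\rho F$, and to its $(x,t)$-derivatives. We obtain \eqref{eq:main}--\eqref{eq:bc} and $u\in\mathcal C^{3/2}$, and the trace $p|_{z=1}$ is smooth.

Suppose $u\in\mathcal C^{1+r}$ for a non-integer $r\in(0,\alpha]$. Then $\rho,F\in\mathcal C^r$, and \eqref{w} gives $w\in\mathcal C^{2+r}$. The vertical equation gives $aG:=\rho\,\dz p=\Delta w-\rho F_n\in\mathcal C^r$. By Lemma \ref{lm:holder},
\[
\rho p=\rho\,p|_{z=1}-a\,z^\alpha\int_z^1s^{-\alpha}G\,ds\in\mathcal C^r .
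\]
The horizontal equation now gives $\partial_{zz}v=-\Delta_hv+\rho F_h+\nabla_h(\rho p)\in\mathcal C^r$. Thus $u\in\mathcal C^{2+r}$ and $\rho\nabla p\in\mathcal C^r$. Starting from $r=\min\{1/2,\alpha\}$, we reach every admissible $r$ in finitely many steps.

To see that the exponent is optimal, let $\varphi$ be a Neumann eigenfunction of $-\varphi''=\omega\rho\varphi$ on $(0,1)$ with $\omega>0$. Then $u=e^{-\omega t}\varphi(z)e_1$, $p=0$ is a solution. Uniqueness for the ordinary differential equation gives $\varphi(0)\neq0$. So $\varphi''=cz^\alpha(1+o(1))$ as $z\to0$, with $c\neq0$. If $\alpha\notin\mathbb N$, then $\varphi\notin C^{2+r}$ for any $r>\alpha$.

\step{2} data in $V$. By Lemma \ref{lm:stokes},
\begin{equation}\label{b:H}
\norm{B(u,y)}H\lesssim\norm u{L^6}\norm{\nabla y}{L^3}\lesssim\norm uV\norm yV^{1/2}\norm y{V^2}^{1/2}.
\end{equation}
Hence $B$ is bounded and bilinear from $C([0,T];V)\cap L^2(0,T;V^2)$ to $L^2(0,T;H)$, with norm $O(T^{1/4})$. By \eqref{lin}, a contraction gives a solution in this space for small $T$, and it equals $u$ by uniqueness. Step 1 covers later times, and Lemma \ref{lm:stokes} bounds the pressure.

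\step{3} data in $V^2$. The field $y=u-u_{in}$ solves
\[
y_t+Ay+B(u,y)+B(y,u_{in})=-Au_{in}-B(u_{in},u_{in})\in H,\qquad y(0)=0 .
\]
As in \eqref{diff}, $\frac d{dt}\norm yH^2\leq C\norm yH^2+C\norm yH$, so $\norm{u(h)-u_{in}}H\leq Ch$ for small $h$. Applying \eqref{stab} to $u(\cdot+h)$ and $u$ gives $u_t\in L^\infty H\cap L^2V$. By \eqref{eq:abs} and \eqref{b:H},
\[
\norm u{V^2}\lesssim\norm{u_t}H+\norm uV+\norm uV^3 .
\]
Lemma \ref{lm:stokes} completes the proof of Theorem \ref{thm:local}.

\section{Global-in-time solutions when $n=2$}\label{sec:2d}

Assume only \eqref{rho:gen}, and first let $u_{in}\in V$. For $t>0$, the field $y=u_t$ solves the linearized equation. By \eqref{b:2},
\[
\frac12\frac d{dt}\norm yH^2+\norm{\nabla y}{L^2}^2=-b(y,u,y)\lesssim\norm yH\norm yV\norm uV .
\]
Therefore
\begin{equation}\label{2d}
\frac d{dt}\norm yH^2+\norm yV^2\lesssim(1+\norm uV^2)\norm yH^2 .
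\end{equation}
Suppose $T^*<\infty$. By \eqref{energy} and Gr\"onwall's inequality, $\norm{u_t}H$ is bounded on $(T^*/2,T^*)$. So is $\norm{\nabla u}{L^2}^2=-(u_t,u)$, which contradicts Theorem \ref{thm:local}. Hence $T^*=\infty$.

By \eqref{b:2}, every weak solution has $u_t\in L^2V^{-1}$ on bounded intervals. It is thus continuous in $H$ and satisfies \eqref{energy}. The difference $y$ of two weak solutions satisfies the identity in \eqref{diff}, and hence \eqref{2d} with $u=u_2$. This proves uniqueness. It also shows that if data in $V$ converge in $H$ to $u_{in}$, then the solutions converge in $C([0,T];H)\cap L^2(0,T;V)$ to a weak solution. Finally, $u(t_0)\in V$ for almost every $t_0$, and by uniqueness $u$ is the solution of Theorem \ref{thm:local} from then on.

\section{Small data global-in-time solutions when $n=3$}\label{sec:3d}

Again assume only \eqref{rho:gen}. The kernel of $A$ consists of the constant vectors in $V$. These are horizontal, and $\rho$ is invariant under translations along them. Let $c$ be the projection of $u_{in}$ onto $\ker A$. Then $u(\vec x+ct,t)-c$ is again a solution, so we may assume $c=0$.

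On $(\ker A)^\perp$ we have $A\geq\lambda_1$ for some $\lambda_1>0$, and thus $\norm{u_{in}}{V^{1/2}}\lesssim\norm{A^{1/4}u_{in}}H$. By antisymmetry, $B(u,y)$ is orthogonal to $\ker A$. So \eqref{lin} and \eqref{bil} hold on $(0,\infty)$. If $\mu$ is small, the contraction of section \ref{sec:general} works in $L^4(0,\infty;V)$. The particular case follows from $\norm{A^{1/4}u_{in}}H^2\leq\norm{u_{in}}H\norm{\nabla u_{in}}{L^2}$.

In both dimensions, $u-c$ remains orthogonal to $\ker A$. The energy identity then gives $\norm{u(t)-c}H\leq e^{-\lambda_1t}\norm{u_{in}-c}H$. This proves Theorem \ref{thm:global}.

\section{Large data when $n=3$: regularity near the vacuum}\label{sec:layer}

For a weak solution $u$, define the pressure by $\rho p(t)\in L_0^2$ and
\begin{equation}\label{pressure}
\int\rho p\,g=\int(\nabla u-\rho u\otimes u):\nabla^2q_g\qquad(g\in L_0^2).
\end{equation}
By \eqref{proj}, the pair $(u,p)$ solves \eqref{eq:main} in distributions. H\"older's inequality gives
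\begin{equation}\label{L4}
\norm{\rho^{1/4}|u|^2}{L^2}\leq\norm uH^{1/2}\norm u{L^6}^{3/2},
\end{equation}
so $\rho p\in L^{4/3}_tL^2_{\vec x}$ on bounded time intervals.

\begin{definition}
A weak solution is suitable if, for all $0\leq\varphi\in C_c^\infty(\Omega\times(0,T))$,
\begin{equation}\label{lei}
2\iint|\nabla u|^2\varphi\leq\iint|u|^2(\rho\varphi_t+\Delta\varphi)+\rho\,(|u|^2+2p)\,u\cdot\nabla\varphi .
\end{equation}
\end{definition}

We begin with an interior criterion. Let $Q_r=B_r\times(-r^2,0)$, let $(p)_r$ be the mean of $p$ over $B_r$, and set
\begin{align*}
\cU(r)&=r^{-1}\norm u{L^4_tL^2_{\vec x}(Q_r)}+r^{-1/2}\norm u{L^{8/3}_tL^4_{\vec x}(Q_r)},\\
\cP(r)&=r^{-1}\norm{p-(p)_r}{L^{4/3}_tL^2_{\vec x}(Q_r)} .
\end{align*}

\begin{lm}\label{lm:ckn}
There are absolute constants $\kappa,\varepsilon_0,C>0$ with the following property. Let $\varrho$ be smooth on $B_1$, with $\varrho(0)=1$ and $\norm{\varrho-1}{C^2}\leq\kappa$. Let $u\in L^\infty L^2\cap L^2H^1$ and $p\in L^{4/3}L^2$ satisfy \eqref{eq:main} and \eqref{lei} in $Q_1$, with density $\varrho$. If $\cU(1)+\cP(1)\leq\varepsilon\leq\varepsilon_0$, then
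\[
\liminf_{r\to0}r^{-5}\iint_{Q_r}|u|^2\leq C\varepsilon^2 .
\]
\end{lm}

\begin{proof}
Let $\mathcal L=\dv(\varrho\nabla\cdot)$. Test the momentum equation with $\nabla\psi$, $\psi\in C_c^\infty(B_r)$, and use $\dv u=-u\cdot\nabla\log\varrho$. For almost every time,
\[
\int p\,\mathcal L\psi=-\int\varrho\,u\otimes u:\nabla^2\psi-\int(u\cdot\nabla\log\varrho)\Delta\psi .
\]
The operator $\mathcal L:H^2\cap H_0^1(B_r)\to L^2(B_r)$ is an isomorphism, and $\norm{\nabla^2\psi}{L^2}\lesssim\norm{\mathcal L\psi}{L^2}$ uniformly in $r\leq1$. So there is $p'\in L^2(B_r)$ that satisfies the same identity for all $\psi\in H^2\cap H_0^1$, with
\[
\norm{p'}{L^2(B_r)}\lesssim\norm u{L^4(B_r)}^2+\kappa\norm u{L^2(B_r)} .
\]
The remainder $p''=p-p'$ solves $\mathcal Lp''=0$. For $\theta\leq1/4$, the interior gradient estimate gives
\[
\norm{p''-(p'')_{\theta r}}{L^2(B_{\theta r})}\lesssim\theta^{5/2}\norm{p''-(p'')_r}{L^2(B_r)} .
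\]
Consequently,
\begin{equation}\label{it:p}
\cP(\theta r)\leq C_0\theta^{3/2}\cP(r)+C_0\theta^{-1}\bigl(\cU(r)^2+\kappa r\,\cU(r)\bigr).
\end{equation}
Fix $\theta$ with $C_0\theta^{1/4}\leq1/2$. Put $r_j=\theta^j$, $\cU_j=\cU(r_j)$ and $\cP_j=\cP(r_j)$.

Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $Q_{1/2}$ and to $0$ near the parabolic boundary of $Q_1$. Let $\zeta_j=\zeta(\vec x/r_j,t/r_j^2)$, extended by zero. For $k\geq1$, let $\Gamma$ be the heat kernel evaluated at $(\vec x,r_k^2-t)$, and let $\varphi=\zeta\Gamma$. Then $\varphi\gtrsim r_k^{-3}$ on $Q_{r_k}$ and $|\varphi_t+\Delta\varphi|\lesssim1$. Write $\varphi=\sum_{j<k}\varphi_j$, where $\varphi_j=(\zeta_j-\zeta_{j+1})\Gamma$ for $j<k-1$ and $\varphi_{k-1}=\zeta_{k-1}\Gamma$. Each $\varphi_j$ is supported in $\overline{Q_{r_j}}$ and satisfies
\[
|\nabla\varphi_j|\lesssim r_j^{-4},\qquad|\varrho-1||\dt\varphi_j|\lesssim\kappa r_j^{-4}.
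\]
In the term of \eqref{lei} that contains $p\nabla\varphi_j$, we may subtract $(p)_{r_j}$ from $p$, because $\dv(\varrho u)=0$. We use \eqref{lei} with $\varphi$ cut off at an arbitrary time, together with the Gagliardo--Nirenberg and H\"older inequalities. This gives
\begin{equation}\label{it:u}
\begin{aligned}
r_k^{-2}\cU_k^2&\lesssim r_k^{-3}\Bigl(\norm u{L^\infty_tL^2_{\vec x}(Q_{r_k})}^2+\norm{\nabla u}{L^2(Q_{r_k})}^2\Bigr)\\
&\lesssim\cU_0^2+\sum_{j<k}\Bigl(\kappa r_j^{-1}\cU_j^2+r_j^{-2}\cU_j(\cU_j^2+\cP_j)\Bigr).
\end{aligned}
\end{equation}

We claim that $\cU_j\leq M\varepsilon r_j$ and $\cP_j\leq\varepsilon r_j^{5/4}$ for all $j$, with an absolute constant $M\geq1$. This holds for $j=0$. If it holds for $j<k$, then \eqref{it:u} and \eqref{it:p} give
\begin{align*}
r_k^{-2}\cU_k^2&\leq C_1\varepsilon^2(1+M+\kappa M^2+\varepsilon M^3),\\
\cP_k&\leq\varepsilon r_k^{5/4}\bigl(\tfrac12+C_1(\varepsilon M^2+\kappa M)\bigr).
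\end{align*}
Choose $M$ with $C_1(1+M)\leq M^2/2$, and then $\kappa$ and $\varepsilon_0$ small. The claim follows by induction. Since $r^{-5}\iint_{Q_r}|u|^2\leq r^{-2}\cU(r)^2$, the lemma is proved.
\end{proof}

We now prove Theorem \ref{thm:layer}. We may assume $\tau\leq1$.

\step{1} a pointwise bound at small heights. Let $\delta\leq1/8$ be so small that $\rho(h)h^2\leq\tau/2$ for $h\leq4\delta$. Let $L=\{0<z<4\delta\}$. Let $D$ be the supremum of $\int_J\norm u{H^1}^2\,dt$ over the intervals $J\subset(0,T)$ of length at most $\max_{h\leq4\delta}\rho(h)h^2$. Then $D\lesssim E$, and $D\to0$ as $\delta\to0$ by absolute continuity of the integral. Set
\[
\varepsilon_\delta=(\delta^{2\alpha-2}ED)^{1/4}.
\]

Take $\vec x_0\in L$ at height $h$, and $t_0\in(\tau/2,T)$. Let $\rho_0=\rho(h)$ and $r=c_0h$, and rescale:
\begin{gather*}
U(\vec y,s)=\rho_0r\,u(\vec x_0+r\vec y,t_0+\rho_0r^2s),\qquad
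\Pi(\vec y,s)=\rho_0^2r^2p(\vec x_0+r\vec y,t_0+\rho_0r^2s),\\
\varrho(\vec y)=\rho(\vec x_0+r\vec y)/\rho_0 .
\end{gather*}
Then $(U,\Pi)$ satisfies \eqref{eq:main} and \eqref{lei} in $Q_1$ with density $\varrho$. We fix $c_0=c_0(\rho)\leq1/2$ so that $\norm{\varrho-1}{C^2(B_1)}\leq\kappa$. Since $\rho_0/r\lesssim\delta^{\alpha-1}$, we have
\[
\norm U{L^\infty L^2(Q_1)}^2\lesssim\delta^{\alpha-1}E,\qquad\norm U{L^2L^6(Q_1)}^2\lesssim\delta^{\alpha-1}D .
\]
Interpolation and $D\lesssim E$ give $\cU(1)\lesssim\varepsilon_\delta$.

For the pressure, let $\mathsf B=B_r(\vec x_0)$, let $(p)_{\mathsf B}$ be the mean of $p$ over $\mathsf B$, and choose $\rho g=(p-(p)_{\mathsf B})1_{\mathsf B}$ in \eqref{pressure}. Apply Lemma \ref{lm:neumann} with $\sigma=0$ to the viscous term, and with $\sigma=3/4$ to the quadratic term. By \eqref{L4},
\[
\norm{p-(p)_{\mathsf B}}{L^2(\mathsf B)}\lesssim\rho_0^{-1}\norm{\nabla u}{L^2}+\rho_0^{-1/4}E^{1/4}\norm u{H^1}^{3/2}.
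\]
The quantity $\cP(1)$ of $\Pi$ is $\rho_0^{5/4}r^{-1}$ times the $L^{4/3}(t_0-\rho_0r^2,t_0)$ norm of the left-hand side. Hence
\[
\cP(1)\lesssim\Bigl(\frac{\rho_0}rD\Bigr)^{1/2}+\frac{\rho_0}rE^{1/4}D^{3/4}\lesssim\varepsilon_\delta+\varepsilon_\delta^2 .
\]

If $\varepsilon_\delta$ is small, Lemma \ref{lm:ckn} and Lebesgue's differentiation theorem give
\begin{equation}\label{pointwise}
\rho|u|\lesssim\frac{\varepsilon_\delta}z\qquad\text{a.e. in }L\times(\tau/2,T).
\end{equation}
In particular, for almost every $t\in(\tau/2,T)$,
\begin{equation}\label{L3}
\norm{\rho u(t)}{L^3(L)}^3\leq\norm{\rho^2u(t)}{L^\infty(L)}\norm{u(t)}H^2\lesssim\varepsilon_\delta\,\delta^{\alpha-1}E .
\end{equation}
We fix $\delta$ so that $\varepsilon_\delta$ and the right-hand side of \eqref{L3} are below a small constant depending only on $\rho$; the constant is specified in Step 3. For $\alpha>1$, the value of $\delta$ in the theorem achieves this. For $\alpha=1$, it suffices that $D\to0$. From here on, $C_*$ denotes constants that may also depend on $\delta$, $\tau$ and $E$.

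\step{2} localization without the pressure. Let $\chi(z)$ be a smooth cutoff, equal to $1$ near $z=0$ and supported in $[0,4\delta)$. Extend $\rho$ and $\chi$ evenly to $2\mathbb T^3$, and extend vector fields with even horizontal part and odd vertical part. Let $\mathcal K=\curl(-\Delta)^{-1}$ on $2\mathbb T^3$, with $\mathcal K=0$ on constants. For $\phi,y\in V$, set
\[
\mathcal C\phi=\rho^{-1}\nabla\chi\times\mathcal K(\rho\phi),\qquad\mathcal C^*y=\mathcal K(y\times\nabla\chi).
\]
The field $\curl\mathcal K(\rho\phi)$ differs from $\rho\phi$ by a horizontal constant. Hence $\dv(\rho\,\mathcal C\phi)=-\rho\phi\cdot\nabla\chi$, which means that
\[
\chi\phi+\mathcal C\phi\in V .
\]
The field $\mathcal C\phi$ is supported in $\supp\chi'$, and $\norm{\mathcal C\phi}{H^2}\leq C_*\norm\phi V$ by interior elliptic regularity. By parity, $\mathcal C^*y\in X$ and $(y,\mathcal C\phi)=(\mathcal C^*y,\phi)$. Define
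\[
\tilde y=\PP(\chi y+\mathcal C^*y)\in V,\qquad\mathcal Ry=\chi y-\tilde y,\qquad N(y)=\norm{\rho^{1/2}y}{L^2(\supp\chi)} .
\]
Both maps $y\mapsto\tilde y$ and $\mathcal R$ commute with horizontal translations. Since $\cD(\chi y)=\chi'y_n$, \eqref{proj} gives
\begin{equation}\label{R}
\norm{\mathcal Ry}{H^1}+\norm{\tilde y}H\leq C_*N(y).
\end{equation}

Now let $y$ be either $u$ or a horizontal difference quotient of $u$. In both cases,
\[
\frac d{dt}(y,\phi)+\int(\nabla y-G):\nabla\phi=0\quad(\phi\in V),\qquad G=\rho\,(U_1\otimes y+y\otimes U_2),
\]
where each $U_i$ is zero or a horizontal translate of $u$. Replace $\phi$ by $\chi\phi+\mathcal C\phi$ and integrate by parts. We obtain
\begin{equation}\label{loc}
\tilde y_t+A\tilde y=\mathcal M(t)\tilde y+F,
\end{equation}
where
\begin{align*}
\langle\mathcal M(t)Y,\phi\rangle&=\int_L\rho\,(U_1\otimes Y+Y\otimes U_2):\nabla\phi,\\
\langle F,\phi\rangle&=\langle\mathcal M(t)\mathcal Ry,\phi\rangle-\int\nabla\mathcal Ry:\nabla\phi+\int y\cdot(2\chi'\dz\phi+\chi''\phi+\Delta\mathcal C\phi)\\
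&\qquad+\int G:(\nabla\chi\otimes\phi+\nabla\mathcal C\phi).
\end{align*}
We have $\norm{\mathcal M(t)Y}{V^{-1}}\lesssim\norm{\rho u(t)}{L^3(L)}\norm Y{H^1}$, with a constant independent of $\delta$. By \eqref{pointwise}, $U_1$ and $U_2$ are bounded on $\supp\chi'$. Together with \eqref{R}, this gives $\norm F{V^{-1}}\leq C_*N(y)$ for $t>\tau/2$.

\step{3} the linear estimate. Let $m=9(1+\alpha)$. Let $J=(t_1-s,t_1)\subset(\tau/2,T)$ with $s\in\{\tau/2,\tau/4\}$, and let $J'$ be the later half of $J$. We claim that
\begin{equation}\label{loc:est}
\norm{\tilde y}{L^m(J';V)}+\norm{\tilde y}{L^\infty(J';H^{3/4})}\leq C_*\norm{N(y)}{L^m(J)} .
\end{equation}
Let $\eta(t)$ be a cutoff that vanishes near $t_1-s$ and equals $1$ on $J'$. Then $Y=\eta\tilde y\in L^2(J;V)$ solves $Y_t+AY=\mathcal MY+\eta F+\eta'\tilde y$ with zero initial value. We choose the small constant in Step 1 so that, by \eqref{maxreg} and \eqref{L3}, the operator $(\dt+A)^{-1}\mathcal M$ has norm at most $1/2$ on both $L^2(J;V)$ and $L^m(J;V)$. The Neumann series then shows that $Y\in L^m(J;V)$, and gives the first bound in \eqref{loc:est}. It also bounds $Y_t+AY$ in $L^m(J;V^{-1})$.

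For the second bound, split $\Omega$ at height $h\leq1$ and use the trace theorem:
\[
\norm\phi{L^2}^2\lesssim h^{-\alpha}\norm\phi H^2+h\norm\phi V^2 .
\]
Optimizing in $h$ and interpolating between $L^2$ and $H^1$, we get
\[
\norm\phi{H^{3/4}}\lesssim\norm\phi H^{\vartheta}\norm\phi V^{1-\vartheta},\qquad\vartheta=\frac1{4(1+\alpha)} .
\]
Hence $\norm{e^{-tA}f}{H^{3/4}}\lesssim t^{-1+\vartheta/2}\norm f{V^{-1}}$ for $t\leq1$. Since $m>2/\vartheta$, Duhamel's formula and H\"older's inequality complete the proof of \eqref{loc:est}.

\step{4} boundedness. Fix $t_1\in(\tau,T)$. First apply \eqref{loc:est} and \eqref{R} with $y=u$, $s=\tau/2$, and $\chi=1$ on $[0,3\delta]$. Since $N(u)\leq E^{1/2}$, we obtain, on the time interval $(t_1-\tau/4,t_1)$,
\begin{equation}\label{first}
\norm u{L^mH^1(\{z<3\delta\})}+\norm u{L^\infty H^{3/4}(\{z<3\delta\})}\leq C_* .
\end{equation}
Next take $s=\tau/4$, and $\chi=1$ on $[0,\delta]$ with support in $[0,2\delta]$. Apply \eqref{loc:est} to $u$ and to its difference quotients. By \eqref{first}, $\tilde u$ and $\nabla_h\tilde u$ are bounded in $L^\infty(t_1-\tau/8,t_1;H^{3/4})$. The operator $\mathcal R$ commutes with $\Lambda=(1-\Delta_h)^{3/8}$. So \eqref{R} and \eqref{first} bound $\Lambda\mathcal Ru$ in $L^\infty H^1$ on the same interval. Thus both terms of $\chi u=\tilde u+\mathcal Ru$ are bounded, uniformly in time, in
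\[
H^{9/8}(2\mathbb T^2;H^{5/8}(0,1))\subset L^\infty(\Omega).
\]
The bound does not depend on $t_1$. This proves the main assertion.

\step{5} the remaining assertions. The solution of Theorem \ref{thm:local} is classical, hence suitable, and $E<\infty$ by \eqref{energy}. Suppose $T^*<\infty$ and $u$ is bounded near $T^*$. Then $B(u,u)\in L^2H$ near $T^*$, so $u\in L^\infty V$ there by \eqref{lin}. This contradicts Theorem \ref{thm:local}.

Finally let $u_{in}\in H$, and let $\Pi_k$ be the projection onto the first $k$ eigenfunctions of $A$. These are bounded functions by Lemma \ref{lm:stokes}. Solve
\[
\dt u_k+Au_k+B(\Pi_ku_k,u_k)=0,\qquad u_k(0)=\Pi_ku_{in},
\]
by contraction in $C([0,T];V)\cap L^2(0,T;V^2)$. The energy identity holds, and $\norm{B(\Pi_ku_k,u_k)}H\leq C_k\norm{u_k}H\norm{u_k}V$. So $u_k$ is global. By Lemma \ref{lm:stokes}, it is regular enough to satisfy \eqref{lei} with equality, with $|u_k|^2\Pi_ku_k$ as the cubic flux.

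On bounded time intervals, $u_k$ and $\Pi_ku_k$ are bounded in $L^\infty H\cap L^2V$. Hence $\dt u_k$ is bounded in $L^{4/3}V^{-1}$ and $\rho p_k$ in $L^{4/3}L^2$. By the Aubin--Lions lemma, along a subsequence, $u_k$ and $\Pi_ku_k$ converge to a field $u$ in $L^2H$. By interpolation, they converge locally in $L^3_{t,\vec x}$ and in $L^4_tL^2_{\vec x}$. The pressures converge weakly to the pressure \eqref{pressure} of $u$. We can therefore pass to the limit in the equation and in \eqref{lei}, and $E\leq\frac32\norm{u_{in}}H^2$. The proof of Theorem \ref{thm:layer} is complete.

\section{Large data when $n=3$: conditional blow-up}\label{sec:blowup}

We prove Theorem \ref{thm:blowup}. If $u$ solves \eqref{eq:main}, then $cu(\vec x,ct)$ solves it with density $\rho/c$. So we may assume $\rho(\vec x_0)=1$. We move $\vec x_0$ to the origin and regard $\Omega$ as a period cell in $\mathbb R^3$, centered horizontally at the origin. Forces on $\Omega$ are extended by zero, and forces on $\mathbb R^3$ are restricted to the cell. The blow-up will occur at $t=0$.

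\step{1} an approximate solution. Let $\chi$ be a radial cutoff, equal to $1$ near the origin and supported in a small ball. On an annulus containing $\supp\nabla\chi$, solve $\dv e=\nabla\chi\cdot\bar u$ with Bogovskii's operator, which maps mean-zero functions in $H_0^k$ boundedly to $H_0^{k+1}$ \cite[section III.3]{Galdi}. By (DSS), $e$ is bounded in $H^3$ and $e_t$ in $H^1$. Set $u^a=\rho^{-1}(\chi\bar u-e)\in V^2$. Then $|\nabla^ku^a|\leq Cd^{-1-k}$ for $k\leq1$, and
\begin{gather*}
u^a_t+Au^a+B(u^a,u^a)=\PP\mathfrak r,\\
\mathfrak r=u_t^a+u^a\cdot\nabla u^a-\rho^{-1}\Delta u^a+\nabla(\chi\bar p).
\end{gather*}
Since $|\rho-1|\leq C|\vec x|$, we have $|\mathfrak r|\leq Cd^{-2}$ near the origin. Hence $\norm{\mathfrak r(t)}{L^2}\leq C|t|^{-1/4}$ for $-1<t<0$.

\step{2} the linearized problem. Let $J_j=(-\lambda^{-2j},-\lambda^{-2j-2})$ and $Z=L^2(\mathbb R^3\times J_0)$. We identify a force $g$ with the sequence
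\[
g_j(\vec y,s)=\lambda^{-5j/2}g(\lambda^{-j}\vec y,\lambda^{-2j}s),\qquad j\in\mathbb Z .
\]
Then $\norm{g_j}Z=\norm g{L^2(\mathbb R^3\times J_j)}$. Let $y=\mathcal Sg$ solve $y_t+Ay=\PP g$ with $y(-1)=0$. By \eqref{lin} and Lemma \ref{lm:stokes},
\begin{equation}\label{S}
\norm y{L^\infty(J_j;H^1)}+\norm y{L^2(J_j;H^2)}+\norm{y_t}{L^2(J_j;H)}\leq C\sum_{i=0}^j\norm{g_i}Z .
\end{equation}
Since $\norm{u^a}{L^\infty}+\norm{\nabla u^a}{L^3}\leq C|t|^{-1/2}$, we can write
\[
(u^a\cdot\nabla y+y\cdot\nabla u^a)_j=\sum_{l=0}^jK_{j,l}\,g_{j-l},
\]
with operators $K_{j,l}$ on $Z$ that are uniformly bounded. Put $K_{j,l}=0$ for $l>j$. Now make the same construction with $\bar u$ and the Stokes system on $\mathbb R^3$, in $\dot H^1$. By self-similarity, the resulting operators $K_l$ do not depend on $j$. They are also uniformly bounded.

We claim that each $K_l$ is compact, and that $K_{j,l}\to K_l$ in norm as $j\to\infty$. Let $g^j\rightharpoonup g$ in $Z$, and let $y^j$ be the solution driven by the force whose only nonzero entry is $g^j$, in position $j-l$. Put
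\[
Y^j(\vec y,s)=\lambda^{-j/2}y^j(\lambda^{-j}\vec y,\lambda^{-2j}s).
\]
By \eqref{S}, $\nabla Y^j$ is bounded in $L^\infty L^2$ and $Y^j$ in $L^\infty L^6$. Also $\nabla^2Y^j$ and $\partial_sY^j$ are locally bounded in $L^2$. So a subsequence converges in $L^2H^1_{loc}$ to some $Y$.

The rescaled densities $\rho^j$ converge to $1$ in $C^\infty_{loc}$. Testing with $\phi/\rho^j$, where $\phi\in C_c^\infty$ is divergence free, shows that $Y$ solves the Stokes system with the limit force and zero initial value. Such a solution is unique: the curl of a difference solves the heat equation in $L^2$ with zero data, and the difference lies in $L^6$. The rescaled $u^a$ converge to $\bar u$ in $C^1_{loc}$. Moreover, the part of $K_{j,l}g^j$ in $\{|\vec y|>R\}$ has norm $O(1/R)$, uniformly in $j$. Hence $K_{j,l}g^j\to K_lg$ strongly. The same argument gives $K_lg^j\to K_lg$ strongly. These two facts prove the claim.

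The function $\widehat K(\zeta)=\sum_{l\geq0}K_l\zeta^l$ is analytic and compact-valued for $|\zeta|<1$. If $g+K_0g=0$, then $\norm{g(s)}{L^2}\leq C\norm g{L^2(\mathbb R^3\times(-1,s))}$, so $g=0$ by Gr\"onwall's inequality. Thus $I+\widehat K(0)$ is invertible. By the analytic Fredholm theorem, $I+\widehat K(\zeta)$ is invertible outside a discrete subset of the disc.

Choose $\nu\in(1,\lambda^{1/2})$ so that this subset misses the circle $|\zeta|=1/\nu$. The Laurent coefficients $N_l$ of the inverse near this circle satisfy $\sum_{l\in\mathbb Z}\nu^{-l}\Vert N_l\Vert<\infty$. Therefore the operator $g\mapsto(g_j+\sum_lK_lg_{j-l})_j$ is invertible on the space of sequences with
\[
\norm g\nu:=\sup_{j\in\mathbb Z}\nu^{-j}\norm{g_j}Z<\infty .
\]
Let $\mathcal A_{j_0}$ be obtained from it by replacing $K_l$ with $K_{j,l}$ in the rows $j\geq j_0$. This changes the operator by at most $\sup_{j\geq j_0}\sum_l\nu^{-l}\Vert K_{j,l}-K_l\Vert$ in norm, which tends to $0$ as $j_0\to\infty$. So $\mathcal A_{j_0}^{-1}$ exists and is uniformly bounded for large $j_0$.

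\step{3} the nonlinear problem. Let $\mathcal N(g)_j=-(\mathfrak r+\mathcal Sg\cdot\nabla\mathcal Sg)_j$ for $j\geq j_0$, and $\mathcal N(g)_j=0$ otherwise. By \eqref{S} and the inequality $\norm{y\cdot\nabla y'}{L^2}\lesssim\norm y{H^1}\norm{y'}{H^1}^{1/2}\norm{y'}{H^2}^{1/2}$,
\[
\norm{(\mathcal Sg\cdot\nabla\mathcal Sg')_j}Z\leq C\lambda^{-j/2}\nu^{2j}\norm g\nu\norm{g'}\nu .
\]
Also $\norm{\mathfrak r_j}Z\leq C$. Since $1<\nu<\lambda^{1/2}$, the map $\mathcal A_{j_0}^{-1}\mathcal N$ is a contraction of the unit ball when $j_0$ is large. Let $g$ be its fixed point. Then $u=u^a+\mathcal Sg$ solves the equation in \eqref{eq:abs} on $(-\lambda^{-2j_0},0)$, and is continuous with values in $V$.

By \eqref{S}, $\norm{\mathcal Sg}{L^\infty(J_j;L^6)}\leq C\nu^j=o(\lambda^{j/2})$. Hence
\[
\lambda^{-j}u(\lambda^{-j}\vec y,\lambda^{-2j}s)\to\bar u(\vec y,s)\quad\text{in }L^\infty(J_0;L^6_{loc}).
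\]
Since $\bar u\not\equiv0$ on $\mathbb R^3\times J_0$, the field $u$ is unbounded in every neighborhood of the origin at $t=0$. Take as initial datum $u(t_0)$ for any $t_0\in(-\lambda^{-2j_0},0)$. By Theorem \ref{thm:local}, it lies in $V^2\cap C^2(\overline\Omega)$ and $T^*=|t_0|$. This proves Theorem \ref{thm:blowup}.

\end{document}
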